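# Global regularity for the 2D Boussinesq system on the whole critical line, up to a logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 2D Boussinesq system with fractional dissipation of orders $\alpha,\beta$, where $\alpha+\beta=1$, for every $\alpha\in(0,1)$. Smooth solutions are global whenever $\|\theta_0\|_{L^\infty}$ is small compared with the inverse square of the *logarithm* of the size of the data. If the dissipation is strengthened by a factor $\log^{2+}$, all finite energy data give global smooth solutions. In both cases, and for arbitrary data in the range $\alpha>2/3$ of Hadadifard and Stefanov, the velocity gradient is bounded uniformly for large times and the vorticity decays. The main new tool is a bound for the thermal dissipation weighted by a solution of the adjoint vorticity equation.

**Keywords.** Boussinesq equations, critical dissipation, global regularity, adjoint equation.

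**AMS subject classifications.** 35Q35, 35B65, 76D03.

## 1. Introduction

Let $\Lambda=\sqrt{-\Delta}$ and $\nu,\kappa>0$. We consider on $\mathbf R^2$ the system
$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nu\Lambda^\alpha u+\nabla\pi=\theta\mathbf e_2,\qquad \nabla\cdot u=0,\\
\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda^\beta\theta=0,\\
(u,\theta)|_{t=0}=(u_0,\theta_0),
\end{cases}\tag{1.1}
$$
for a velocity $u$, a pressure $\pi$ and a temperature $\theta$. The pair $(\alpha,\beta)$ is called critical if $\alpha+\beta=1$. It has been conjectured that smooth solutions are global for all critical pairs.

Hmidi, Keraani and Rousset [HKR1, HKR2] settled the two endpoints. Inside the critical line, Jiu, Miao, Wu and Zhang [JMWZ] reached $\alpha>0.9132\ldots$, Stefanov and Wu [SW] reached $\alpha>0.7981\ldots$, and Wu, Xu, Xue and Ye [WXXY] reached $\alpha>10/13$. The main theorem of Hadadifard and Stefanov [HS] concerns $\alpha>2/3$. Stefanov, Wu, Xu and Ye [SWXY1] treated the same range for small $\|\theta_0\|_{L^\infty}$. Most recently, Li, Wu, Xu and Ye [LWXY] obtained large data regularity for
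$$\alpha>\frac{\sqrt{57}-5}{4}\approx0.637 .$$

None of these works covers the regime $0<\alpha\le\beta$, which is singled out as open in [HS]. There, even the subcritical result of [SWXY2] stays away from the critical line. It requires $\beta\ge\frac{4-2\alpha}{4+\alpha}$, which means $\beta\ge2/3$ when $\alpha=1/2$. The purpose of this paper is to give one estimate that works along the entire line.

### 1.1. Main results

Throughout, $0<\alpha<1$, $\beta=1-\alpha$, $s>2$ and $\nabla\cdot u_0=0$. Constants may depend on the parameters of the system and on $s$.

**Theorem 1.1.** *For every $\alpha\in(0,1)$ there are $\varepsilon,n>0$ with the following property. Let $u_0,\theta_0\in H^s$, put $A=e+\|u_0\|_{H^s}+\|\theta_0\|_{H^s}$, and assume*
$$\|\theta_0\|_{L^\infty}\log^2A\le\varepsilon. \tag{1.2}$$
*Then (1.1) has a unique global solution in $C([0,\infty);H^s)$, and $\sup_{t\ge0}\|\nabla u(t)\|_{L^\infty}\le A^n$.*

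Thus the velocity, the vorticity and the buoyancy torque $\partial_1\theta_0$ may all be of size $\exp(c\|\theta_0\|_{L^\infty}^{-1/2})$.

The logarithm can be moved from the data to the equation. For $a,b\ge0$ let
$$L_if(x)=\int\big(f(x)-f(x+h)\big)k_i(h)\,dh,$$
$$k_1(h)=\nu c_\alpha\frac{\log^a(e+|h|^{-1})}{|h|^{2+\alpha}},\qquad k_2(h)=\kappa c_\beta\frac{\log^b(e+|h|^{-1})}{|h|^{2+\beta}}.$$
The constants are normalized so that $L_1=\nu\Lambda^\alpha$ and $L_2=\kappa\Lambda^\beta$ when $a=b=0$. Consider
$$\partial_tu+u\cdot\nabla u+L_1u+\nabla\pi=\theta\mathbf e_2,\qquad\nabla\cdot u=0,\qquad\partial_t\theta+u\cdot\nabla\theta+L_2\theta=0.\tag{1.3}$$

**Theorem 1.2.** *Let $\alpha\in(0,1)$ and $a+b>2$.*

*(i) For all $u_0,\theta_0\in H^s$, system (1.3) has a unique global solution in $C([0,\infty);H^s)$. For every $\sigma>0$,*
$$\sup_{t\ge\sigma}\|\nabla u(t)\|_{L^\infty}\le C\big(\sigma,\|u_0\|_{L^2}+\|\theta_0\|_{L^2}\big).\tag{1.4}$$

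*(ii) For all $u_0,\theta_0\in L^2$, there is a weak solution in $C([0,\infty);L^2)$ which is smooth for $t>0$ and satisfies (1.4).*

*Both statements remain true for $a+b=2$ if $\|\theta_0\|_{L^\infty}\le\varepsilon$, where $\varepsilon>0$ does not depend on the data.*

The method also strengthens the conclusions of [HS] and [LWXY], which are bounds on finite time intervals, to bounds independent of time.

**Theorem 1.3.** *Let $\alpha^2+6\alpha>4$, a condition which holds in the ranges of [HS] and [LWXY]. For arbitrary $u_0,\theta_0\in H^s$, the solution of (1.1) is global and satisfies (1.4).*

**Corollary 1.4.** *For the solutions in Theorems 1.1–1.3, the vorticity $\omega=\nabla\times u$ and the temperature satisfy*
$$\sup_{t\ge1}\Big(t\|\omega(t)\|_{L^\infty}+t^{1/\beta}\|\nabla\theta(t)\|_{L^\infty}\Big)<\infty .$$

**Note.** We do not prove the full conjecture. For the unmodified system (1.1) with $\alpha^2+6\alpha\le4$, we need (1.2). We also make no uniqueness claim in Theorem 1.2(ii).

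### 1.2. Some initial reductions

We work with (1.3), which contains (1.1). By *smooth* we mean smooth in time with values in every $H^j$.

We use the standard local theory given by the energy method, see [MB]. Data in $H^s$ generate a unique solution on a maximal interval $[0,T^*)$. It is smooth for $t>0$, and its $H^s$ norm is at most $CA$ on $[0,c/A]$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_\infty dt=\infty$. Moreover,
$$\|\theta(t)\|_2\le\|\theta_0\|_2,\qquad\|u(t)\|_2\le\|u_0\|_2+t\|\theta_0\|_2,\tag{1.5}$$
$$\|\theta(t)\|_\infty\le\min\{\|\theta_0\|_\infty,\ Ct^{-1/\beta}\|\theta_0\|_2\}.\tag{1.6}$$
The decay in (1.6) goes back to [CC], and its proof is recalled in Section 2.3.

### 1.3. The vorticity equation and its adjoint

Put $D_t=\partial_t+u\cdot\nabla$. Then $D_t\omega+L_1\omega=\partial_1\theta$. If $\varphi$ solves the backward equation $D_t\varphi=L_1\varphi$, then
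$$\frac d{dt}\int\varphi\,\omega=\int\varphi\,\partial_1\theta.\tag{1.7}$$
If $D_tf+L_2f=g$ and $T$ is a Fourier multiplier, then
$$\frac d{dt}\int\varphi\,Tf=\int\varphi\,(L_1-L_2)Tf-\int\varphi\,[T,u\cdot\nabla]f+\int\varphi\,Tg.\tag{1.8}$$
With $f=\theta$ and $T=\partial_1(L_1-L_2)^{-1}$, this is the dual form of the Hmidi–Keraani–Rousset change of variables, with the multiplier used in [LWXY]. We apply (1.8) also to $f=\theta^2$.

### 1.4. Strategy of the proof and organization

Suppose that $\|\nabla u\|_\infty\le\Omega$ on a suitable time interval. We aim to improve this bound at the right endpoint. Taking $\varphi$ to be a probability density in (1.7), we must estimate $\iint\varphi\,\partial_1\theta$.

The entropy of $\varphi$ controls $\alpha/2$ derivatives of $\sqrt\varphi$, at the cost of one logarithm. The thermal dissipation, weighted by $\varphi$, controls $\beta/2$ derivatives of $\theta$. On the critical line these two bounds combine to give $\|\theta\|_\infty\Omega\log\Omega$. Passing from $\omega$ to $\nabla u$ costs the second logarithm.

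Testing against an adjoint solution follows Kiselev and Nazarov [KN], and the entropy and moment argument goes back to Nash [N]. The entropy of an adjoint solution is also used, for the SQG equation, in the preprint [Q].

Section 2 collects the tools. Section 3 contains the *a priori* estimates, and Section 4 deduces the theorems. The commutator estimates are proved in the Appendix.

## 2. Preliminaries

### 2.1. Frequency decomposition and symbols

Sums over $\lambda$ run over $2^{\mathbf Z}$. Let $S_\lambda$ have symbol $\chi(\xi/\lambda)$, where $\chi$ is smooth and radial, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Put $\Delta_\lambda=S_\lambda-S_{\lambda/2}$ and $f_\lambda=\Delta_\lambda f$. A *block at frequency $\lambda$* is a multiplier $\zeta(\xi/\lambda)$, where $\zeta$ belongs to a fixed bounded family of smooth functions supported in $\frac14\le|\xi|\le4$.

Fix a radial Schwartz function $\psi\ge0$ with $\int\psi=1$ and $\operatorname{supp}\hat\psi\subset\{|\xi|<\frac12\}$. Let $\psi_\lambda=\lambda^2\psi(\lambda\,\cdot)$ and $\Psi_\lambda f=\psi_\lambda*f$. Since $\hat\psi(0)=1$, there is a dyadic constant $C_*$ such that
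$$\|f_\lambda\|_\infty\lesssim\|\Psi_{C_*N}f\|_\infty\qquad(\lambda\le N).\tag{2.1}$$

The strengths of the two dissipations are
$$p(\lambda)=\lambda^\alpha\log^a(e+\lambda),\qquad q(\lambda)=\lambda^\beta\log^b(e+\lambda).$$
Set
$$G(\lambda)=\log^{a+b}(e+\lambda),\quad w=\sqrt{pq}=\sqrt{\lambda G},\quad r=\max(p,q),\quad R=\max\Big(\frac pq,\frac qp\Big).$$
Thus $r=R^{1/2}w$. For $\lambda\le\lambda'$,
$$(\lambda'/\lambda)^\alpha\le p(\lambda')/p(\lambda)\lesssim(\lambda'/\lambda)^{(1+\alpha)/2},$$
and the same holds for $q$ with $\beta$ in place of $\alpha$. This makes the dyadic sums below geometric. Also $\lambda/G(\lambda)\lesssim\lambda'/G(\lambda')$, and $R(\lambda)\lesssim R(\lambda')$ if $\lambda\ge1$.

Let $m_\lambda(h)=\lambda^2(1+\lambda|h|)^{-4}$. Then $\psi_\lambda\lesssim m_\lambda$, $m_\lambda*m_\lambda\lesssim m_\lambda$, and
$$\sum_\lambda p(\lambda)m_\lambda\lesssim k_1,\qquad\sum_\lambda q(\lambda)m_\lambda\lesssim k_2.\tag{2.2}$$

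A dyadic decomposition of $k_1$ shows that the symbol $\hat L_1(\xi)=\int(1-\cos h\cdot\xi)k_1(h)\,dh$ satisfies
$$\hat L_1(\xi)\approx p(|\xi|),\qquad|\nabla^j\hat L_1(\xi)|\lesssim_j|\xi|^{-j}p(|\xi|).$$
The same holds for $\hat L_2$ and $q$. There are two possibilities.

- *Resonant case:* $L_1=L_2$.
- *Nonresonant case:* $|\hat L_1(\xi)-\hat L_2(\xi)|\gtrsim r(|\xi|)$ for all large $|\xi|$.

Indeed, $\hat L_1/\hat L_2$ is constant if $(\alpha,a)=(\beta,b)$, and it tends to $0$ or $\infty$ otherwise.

### 2.2. Commutator estimates

Write $\delta_hf(x)=f(x+h)-f(x)$ and
$$O_\lambda f(x)=\int m_\lambda(h)|\delta_hf(x)|\,dh,\qquad P_\lambda(f,\varphi)=\int O_\lambda f\;O_\lambda\varphi\,dx.$$
The first lemma says that a commutator, when tested against $\varphi$, sees only the oscillations of both functions.

**Lemma 2.1.** *Let $\nabla\cdot u=0$ and $\|\nabla u\|_\infty\le\Omega$. If $T$ is a block at frequency $\lambda$, or $T=\mathrm{Id}-S_\lambda$, then*
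$$|Tf|\lesssim O_\lambda f,\qquad|[T,u\cdot\nabla]f|\lesssim\Omega\,O_\lambda f,\tag{2.3}$$
$$\Big|\int\varphi\,Tf\Big|\lesssim P_\lambda(f,\varphi),\qquad\Big|\int\varphi\,[T,u\cdot\nabla]f\Big|\lesssim\Omega\,P_\lambda(f,\varphi).\tag{2.4}$$
*For dyadic $K$,*
$$\Big|\int\varphi\,[\Psi_K,u\cdot\nabla]f\Big|\lesssim\Omega\sum_{\lambda\le K}(\lambda/K)^2P_\lambda(f,\varphi).\tag{2.5}$$

For a probability density $\varphi$, define
$$\Gamma(f)(x)=\int|\delta_hf(x)|^2k_2(h)\,dh,\qquad I(\varphi)=\int\|\delta_h\sqrt\varphi\|_2^2\,k_1(h)\,dh.$$
Note that $2fL_2f=L_2(f^2)+\Gamma(f)$. The dyadic versions of these quantities are
$$U_\lambda(f)=q(\lambda)\iint\varphi(x)\,m_\lambda(h)|\delta_hf(x)|^2dh\,dx,\qquad V_\lambda=p(\lambda)\int m_\lambda(h)\|\delta_h\sqrt\varphi\|_2^2\,dh.$$
By (2.2), $\sum U_\lambda(f)\lesssim\int\varphi\,\Gamma(f)$ and $\sum V_\lambda\lesssim I(\varphi)$.

**Lemma 2.2.** *We have*
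$$w(\lambda)P_\lambda(f,\varphi)\lesssim U_\lambda(f)^{1/2}V_\lambda^{1/2},\qquad\|O_\lambda\varphi\|_1\lesssim\big(V_\lambda/p(\lambda)\big)^{1/2}.\tag{2.6}$$
*Consequently,*
$$\sum_\lambda w(\lambda)P_\lambda(f,\varphi)\lesssim\Big(\int\varphi\,\Gamma(f)\Big)^{1/2}I(\varphi)^{1/2}.\tag{2.7}$$

### 2.3. Some basic inequalities

We use the following form of the maximum principles of [CV, WZ]. Since $k_2\ge cq(\lambda)\psi_\lambda$ for every $\lambda>0$, at a point where $|f|$ is maximal we have
$$(\operatorname{sgn}f)L_2f\ge cq(\lambda)\big(\|f\|_\infty-\|\Psi_\lambda f\|_\infty\big).\tag{2.8}$$
The same holds for $L_1$ and $p$. We have $\|\Psi_\lambda\theta\|_\infty\lesssim\lambda\|\theta_0\|_2$, so choosing $\lambda=c\|\theta\|_\infty/\|\theta_0\|_2$ gives
$$\tfrac d{dt}\|\theta\|_\infty\le-c\|\theta_0\|_2^{-\beta}\|\theta\|_\infty^{1+\beta}.$$
This proves (1.6).

Suppose now that $\hat f$ is supported in $|\xi|\ge\lambda/2$, so that $\Psi_\lambda f=0$. If $D_tf+L_2f=g$, then (2.8) yields
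$$\|f(t)\|_\infty\le e^{-cq(\lambda)(t-t')}\|f(t')\|_\infty+\frac C{q(\lambda)}\sup_{[t',t]}\|g\|_\infty,\tag{2.9}$$
and likewise for $L_1$ and $p$. For such $f$ we also have
$$\int(\operatorname{sgn}f)L_1f\ge cp(\lambda)\|f\|_1.\tag{2.10}$$
Indeed, $-\int(\operatorname{sgn}f)\,\delta_hf\,dx\ge0$ for each $h$, so $k_1$ may be replaced by its minorant $cp(\lambda)\psi_\lambda$.

## 3. $L^\infty$ bounds on $\nabla u$

Fix $\delta\in(0,\alpha/10]$. Given $E\ge1$, $M>0$ and $\Omega\ge e$, put
$$\ell=\log(E\Omega),\qquad B=(E\Omega)^\delta,\qquad\tau=B^{2+\alpha/2}(E/\Omega)^{\alpha/2}.$$
Let $\mu$ be a dyadic number with $\mu^2\approx\Omega/(EB)$. Then
$$\frac{B^2}\Omega\le\tau\le E^{3/4}\Omega^{-\alpha/4},\qquad\tau^{1/2}\le\frac EB,\qquad\tau\mu^\alpha\approx B^2.\tag{3.1}$$
Throughout this section we assume:

**(H)** $(u,\theta)$ is a smooth solution of (1.3) on $[t_0-3\tau,t_0]$, and on this interval
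$$\|u\|_2\le E,\qquad\|\theta\|_\infty\le M,\qquad\|\nabla u\|_\infty\le\Omega.$$

**Proposition 3.1.** *There are constants $C_0,\Omega_0$ such that (H) and $\Omega\ge\Omega_0$ imply*
$$\|\nabla u(t_0)\|_\infty\le C_0\,\Omega\Big(\frac{M\log^2(E\Omega)}{\log^{a+b}\Omega}+(1+ME)\,\Omega^{-\delta/2}\Big).\tag{3.2}$$

**Proposition 3.2.** *Let $a=b=0$ and $\varepsilon_0:=\frac32+\frac\alpha4-\frac1\alpha>0$, that is, $\alpha^2+6\alpha>4$. Take $\delta=\min(\alpha/10,\varepsilon_0/4)$. For every $D$ there is $\Omega_0(D)$ such that (H), $ME\le D$ and $\Omega\ge\Omega_0(D)$ imply $\|\nabla u(t_0)\|_\infty\le\Omega/4$.*

### 3.1. Estimate for the high frequencies

**Lemma 3.3.** *On $[t_0-\tau,t_0]$,*
$$\|\theta_\lambda\|_\infty\lesssim M\min\Big\{1,\frac{\Omega^2}{q(\lambda)^2}\Big\},\qquad\|\Gamma(\theta)\|_\infty\lesssim M^2\Omega.\tag{3.3}$$
*For $t\in[t_0-2\tau,t_0]$,*
$$\|\omega_\lambda(t)\|_\infty\lesssim\frac\lambda{p(\lambda)}\sup_{[t-\tau,t]}\|\theta_\lambda\|_\infty+\frac{\Omega^2}{p(\lambda)}.\tag{3.4}$$

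*Proof.* We have
$$D_t\theta_\lambda+L_2\theta_\lambda=-[\Delta_\lambda,u\cdot\nabla]\theta.\tag{3.5}$$
By (2.3), (2.9) and $\Omega\tau\ge1$, we get $\|\theta_\lambda\|_\infty\lesssim M\Omega/q(\lambda)$ on $[t_0-2\tau,t_0]$. Summing against $\min(1,\lambda|h|)$ gives
$$|\delta_h\theta|\lesssim M\min\{1,\Omega/q(|h|^{-1})\}.$$
Therefore
$$\Gamma(\theta)\lesssim M^2\sum_\lambda q(\lambda)\min\{1,\Omega/q(\lambda)\}^2\lesssim M^2\Omega,\qquad O_\lambda\theta\lesssim M\Omega/q(\lambda).$$
Inserting the last bound in (3.5) and applying (2.9) again proves (3.3). The estimate (3.4) follows by applying (2.3) and (2.9) to
$$D_t\omega_\lambda+L_1\omega_\lambda=\partial_1\theta_\lambda-[\Delta_\lambda,u\cdot\nabla]\omega.\qquad\square$$

### 3.2. Estimate for the adjoint solution

Let $t_1\in[t_0-2\tau,t_0]$, $x_0\in\mathbf R^2$ and $1\le N\le(E\Omega)^C$. On $J=[t_1-\tau,t_1]$, let $\varphi$ solve
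$$D_t\varphi=L_1\varphi,\qquad\varphi(t_1)=\psi_{C_*N}(\cdot-x_0).$$
In reversed time this is a linear drift-diffusion equation with smooth divergence-free drift. Hence $\varphi$ is smooth, bounded in $W^{1,1}$, and a probability density at each time.

**Lemma 3.4.** *We have*
$$\int_JI(\varphi)\,dt\lesssim\ell,\tag{3.6}$$
$$|\Psi_{C_*N}\omega(x_0,t_1)|\lesssim\frac{\Omega\,\ell^{1/2}}B+\sup_{t'\in J}\Big|\int_{t'}^{t_1}\!\!\int\varphi\,\partial_1\theta\Big|.\tag{3.7}$$

*Proof.* Since $(y-z)(\log y-\log z)\ge4(\sqrt y-\sqrt z)^2$,
$$2\int_JI(\varphi)\,dt\le\int\varphi\log\varphi\,\Big|_{t_1}-\int\varphi\log\varphi\,\Big|_{t_1-\tau}.$$
To justify this, use the entropy $(z+\epsilon)\log(z+\epsilon)-\epsilon\log\epsilon$, which lies between $z\log z$ and $z\log z+2\sqrt{\epsilon z}$. Then let $\epsilon\to0$ and apply Fatou's lemma. The first term on the right is at most $\log\|\psi_{C_*N}\|_\infty\lesssim\ell$.

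For the second term, let $\eta=\langle x-x_0\rangle^{\alpha/2}$. Then $|\nabla\eta|+|L_1\eta|\lesssim1$, and $\|u\|_\infty\lesssim(E\Omega)^{1/2}$ by interpolation. Testing the equation with truncations of $\eta$ gives $\int\varphi\eta\lesssim1+\tau(E\Omega)^{1/2}$ on $J$. Two applications of Jensen's inequality yield
$$-\int\varphi\log\varphi\le\log\int\langle x-x_0\rangle^{-3}dx+3\int\varphi\log\langle x-x_0\rangle\le C+\frac6\alpha\log\int\varphi\eta\lesssim\ell.$$
This proves (3.6).

Now choose $t'\in J$ with $I(\varphi(t'))\lesssim\ell/\tau$. At that time, Bernstein's inequality, (2.3), (2.6) and (3.1) give
$$\Big|\int\varphi\,\omega\Big|\le\|S_\mu\omega\|_\infty+\|\omega\|_\infty\|\varphi-S_\mu\varphi\|_1\lesssim E\mu^2+\Omega\Big(\frac\ell{\tau\mu^\alpha}\Big)^{1/2}\lesssim\frac{\Omega\,\ell^{1/2}}B.$$
Integrating (1.7) from $t'$ to $t_1$ proves (3.7). $\square$

### 3.3. Estimate for the weighted thermal dissipation

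In Sections 3.3–3.5 we take $t_1=t_0$, so (3.3) holds on $J$. Let $K$ be a dyadic number with $r(K)\approx\Omega$. This is the frequency at which the stronger dissipation overtakes the stretching. Taking $\Omega_0$ large makes $K$ large. Write
$$R_K=R(K),\qquad G_K=G(K)\approx\log^{a+b}\Omega,\qquad X=\int_J\!\int\varphi\,\Gamma(\theta)\,dx\,dt.$$
The quantity $X$ is finite by (3.3). We will use the relation $\Omega\approx R_K^{1/2}w(K)$.

**Lemma 3.5.** $X\lesssim M^2(R_K\ell+\tau)$.

*Proof.* We have $D_t(\theta^2)+L_2(\theta^2)=-\Gamma(\theta)$. Apply (1.8) with $f=\theta^2$ and $T=\Psi_K$. Since $0\le\int\varphi\,\Psi_K\theta^2\le M^2$,
$$\int_J\!\int(\Psi_K\varphi)\,\Gamma(\theta)\le M^2+\int_J\Big|\int\varphi\,(L_1-L_2)\Psi_K\theta^2\Big|+\int_J\Big|\int\varphi\,[\Psi_K,u\cdot\nabla]\theta^2\Big|.$$

The operator $(L_1-L_2)\Psi_K\Delta_\lambda$ is $r(\lambda)$ times a block, and it vanishes for $\lambda>K$. The frequencies $\lambda<1$ contribute at most $CM^2\tau$. For $1\le\lambda\le K$ we use (2.4) together with $r(\lambda)\lesssim R_K^{1/2}w(\lambda)$.

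For the commutator we use (2.5) together with
$$\Omega(\lambda/K)^2\lesssim\Omega\,w(\lambda)/w(K)\approx R_K^{1/2}w(\lambda).$$
Since $\Gamma(\theta^2)\le4M^2\Gamma(\theta)$, (2.7) and (3.6) now give
$$\int_J\!\int(\Psi_K\varphi)\,\Gamma(\theta)\lesssim M^2(1+\tau)+R_K^{1/2}\int_J\sum_\lambda w(\lambda)P_\lambda(\theta^2,\varphi)\lesssim M^2(1+\tau)+M(R_KX\ell)^{1/2}.$$

It remains to remove the mollifier from the weight. Put $\rho=\sqrt\varphi$. Jensen's inequality gives $(\Psi_K\rho)^2\le\Psi_K\varphi$, so
$$\varphi\le2\Psi_K\varphi+2|\rho-\Psi_K\rho|^2,\qquad\|\rho-\Psi_K\rho\|_2^2\lesssim\frac{V_K}{p(K)}\lesssim\frac{I(\varphi)}{p(K)}.$$
By (3.3) and (3.6), the error term contributes at most $CM^2\Omega\ell/p(K)\lesssim M^2R_K\ell$. Thus
$$X\lesssim M^2(\tau+R_K\ell)+M(R_KX\ell)^{1/2},$$
and Young's inequality finishes the proof. $\square$

### 3.4. Estimate for the buoyancy term

**Lemma 3.6.** *For every $t'\in J$,*
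$$\Big|\int_{t'}^{t_0}\!\!\int\varphi\,\partial_1\theta\Big|\lesssim\frac{M\Omega}{G_K}\big(\ell+(\tau\ell)^{1/2}\big).$$

*Proof.* Let $F_\lambda=|\int_{t'}^{t_0}\!\int\varphi\,\partial_1\theta_\lambda|$. By Lemma 3.5 it suffices to prove
$$\sum_\lambda F_\lambda\lesssim\frac\Omega{G_K}\Big(M+R_K^{-1/2}X^{1/2}\Big)\ell^{1/2}.\tag{3.8}$$

**Low frequencies.** For $\lambda\le K$,
$$\frac\lambda{w(\lambda)}=\Big(\frac\lambda{G(\lambda)}\Big)^{1/2}\lesssim\Big(\frac K{G_K}\Big)^{1/2}=\frac{w(K)}{G_K}\approx\frac\Omega{G_KR_K^{1/2}}.$$
Hence (2.4), (2.7) and (3.6) give
$$\sum_{\lambda\le K}F_\lambda\lesssim\int_J\sum_{\lambda\le K}\lambda P_\lambda(\theta,\varphi)\lesssim\frac\Omega{G_KR_K^{1/2}}(X\ell)^{1/2}.$$

**High frequencies, nonresonant case.** For $\lambda>K$, the operator $T_\lambda=\partial_1(L_1-L_2)^{-1}\Delta_\lambda$ is $\lambda/r(\lambda)$ times a block. Apply (1.8) with $f=\theta$, $g=0$ and $T=T_\lambda$. By (2.4),
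$$F_\lambda\lesssim\frac\lambda{r(\lambda)}\Big(\sup_J\|\theta_\lambda\|_\infty+\Omega\int_JP_\lambda(\theta,\varphi)\,dt\Big).$$
We use two bounds for the coefficient:
$$\frac\lambda{r(\lambda)}\le\frac{q(\lambda)}{G_K},\qquad\frac\lambda{r(\lambda)}=\frac{w(\lambda)}{G(\lambda)R(\lambda)^{1/2}}\lesssim\frac{w(\lambda)}{G_KR_K^{1/2}}.$$
By (3.3), $\sum q(\lambda)\sup_J\|\theta_\lambda\|_\infty\lesssim M\Omega$. Together with (2.7) and (3.6), this proves (3.8).

**High frequencies, resonant case.** Now $L_1=L_2$, $p=q=w$ and $R=1$. Let $X_\lambda=\int_J\int\varphi\,\Gamma(\theta_\lambda)$. By (3.5),
$$D_t(\theta_\lambda^2)+L_2(\theta_\lambda^2)=-\Gamma(\theta_\lambda)-2\theta_\lambda[\Delta_\lambda,u\cdot\nabla]\theta.$$
By (2.2) and (2.3), $\theta_\lambda^2\lesssim(O_\lambda\theta_\lambda)^2\lesssim\Gamma(\theta_\lambda)/q(\lambda)$. So the last term is at most
$$\tfrac12\Gamma(\theta_\lambda)+C\Omega^2q(\lambda)^{-1}(O_\lambda\theta)^2.$$
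Applying (1.8) with $T=\mathrm{Id}$ gives
$$X_\lambda\lesssim\sup_J\|\theta_\lambda\|_\infty^2+\frac{\Omega^2}{q(\lambda)^2}\int_JU_\lambda(\theta)\,dt.$$
By (3.3), it follows that $\sum q(\lambda)^2X_\lambda\lesssim\Omega^2(M^2+X)$.

Finally, apply (2.4) and (2.6) with $f=\theta_\lambda$. Since $\lambda/q(\lambda)=q(\lambda)/G(\lambda)$,
$$\sum_{\lambda>K}F_\lambda\lesssim\frac1{G_K}\sum_\lambda q(\lambda)X_\lambda^{1/2}\Big(\int_JV_\lambda\,dt\Big)^{1/2}\lesssim\frac\Omega{G_K}(M^2+X)^{1/2}\ell^{1/2}.$$
This is again (3.8). $\square$

### 3.5. Proof of Proposition 3.1

Take a dyadic $N\approx\Omega^{2/\min(\alpha,\beta)}$. By (3.3), (3.4) and $\lambda/p\le q$,
$$\sum_{\lambda>N}\|\omega_\lambda(t_0)\|_\infty\lesssim\sum_{\lambda>N}\Big(\frac{M\Omega^2}{q(\lambda)}+\frac{\Omega^2}{p(\lambda)}\Big)\lesssim1+M.$$
Also $\|S_\mu\nabla u\|_\infty\lesssim E\mu^2\approx\Omega/B$.

There are $O(\ell)$ dyadic frequencies between $\mu$ and $N$. For each of them, (2.1), (3.7), Lemma 3.6 and (3.1) give
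$$\|\omega_\lambda(t_0)\|_\infty\lesssim\frac{M\Omega\,\ell}{G_K}+(1+ME)\frac{\Omega\,\ell^{1/2}}B.$$
Now sum, using $\|\nabla u_\lambda\|_\infty\lesssim\|\omega_\lambda\|_\infty$ and $\ell^{3/2}/B\lesssim\Omega^{-\delta/2}$. This proves (3.2). $\square$

### 3.6. Proof of Proposition 3.2

Here $p=\lambda^\alpha$, $q=\lambda^\beta$, $\alpha>3/5$ and $M\le D$. Constants may depend on $D$. We take a dyadic $N\approx(\Omega B)^{1/\alpha}$.

**Step 1: the velocity is $C^\alpha$ up to a small Lipschitz part.** Let $t_1\in[t_0-2\tau,t_0]$, let $\varphi$ be as in Section 3.2, and put $Z=\int_J\|\nabla\varphi\|_1dt$.

For $\lambda>C_*N$ we have $\varphi_\lambda(t_1)=0$ and $-D_t\varphi_\lambda+L_1\varphi_\lambda=[\Delta_\lambda,u\cdot\nabla]\varphi$. By (2.10) and (2.3),
$$\lambda^\alpha\int_J\|\varphi_\lambda\|_1\lesssim\Omega\int_J\|O_\lambda\varphi\|_1\lesssim\frac{\Omega Z}\lambda.$$
For $\lambda\le C_*N$, (2.3) and (2.6) give $\|\varphi_\lambda\|_1\lesssim\lambda^{-\alpha/2}I(\varphi)^{1/2}$. Summing and using (3.6),
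$$Z\lesssim N^{1-\alpha/2}(\tau\ell)^{1/2}+Z/B.$$
The last term is absorbed when $\Omega$ is large. Therefore
$$\Big|\int_{t'}^{t_1}\!\!\int\varphi\,\partial_1\theta\Big|\le MZ\lesssim M\Omega^{1-\varepsilon_0}E^{\alpha/4}B^3\ell^{1/2}\lesssim\frac{\Omega\,\ell^{1/2}}B.$$
In the last step we used $B^4\le(E\Omega)^{\varepsilon_0}$ and $\alpha/4+\varepsilon_0<1$.

By (2.1) and (3.7), $\|\omega_\lambda(t_1)\|_\infty\lesssim\Omega\ell^{1/2}/B$ for $\lambda\le N$. Put $\Omega'=\Omega B^{-1/2}$. Summing as in Section 3.5, and using (3.4) for $\lambda>N$, we obtain
$$|\delta_hu|\le D_1\big(|h|^\alpha+\Omega'|h|\big)\quad\text{on }[t_0-2\tau,t_0],\tag{3.9}$$
$$\|\nabla u(t_0)\|_\infty\lesssim\Omega'+\sum_\lambda\lambda^\beta\sup_{[t_0-\tau,t_0]}\|\theta_\lambda\|_\infty,\tag{3.10}$$
where $D_1$ depends only on $D$.

**Step 2: a Hölder bound for $\theta$.** We claim that there is $\gamma\in(0,\beta/2]$, depending only on $D$, such that
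$$|\delta_h\theta(t_1)|\lesssim\big(\Omega'^{1/\beta}|h|\big)^\gamma\qquad(t_1\in[t_0-\tau,t_0]).\tag{3.11}$$
This is a form of Silvestre's estimate [S]. We prove it with the time-dependent weight of [CZV].

Note that $1/\Omega'\le\tau$. For $t\in[t_1-1/\Omega',t_1)$, put
$$\varrho=\big(|h|^2+(t_1-t)^{2/\beta}\big)^{1/2},\qquad v=\varrho^{-\gamma}\delta_h\theta,\qquad v_*(t)=\max_{x,h}|v|.$$
We have $(D_t+\delta_hu\cdot\nabla_h+L_2)\delta_h\theta=0$ and $|\partial_t\varrho|\le\varrho^\alpha/\beta$.

Consider a point $(x,h)$ where $v=v_*$, and let $\lambda=(C_1\varrho)^{-1}$. Then
$$\|\Psi_\lambda\delta_h\theta\|_\infty\le|h|\,\|\nabla\Psi_\lambda\theta\|_\infty\lesssim C_1^{\gamma-1}\varrho^\gamma v_*.$$
For a large absolute constant $C_1$, (2.8) therefore gives $L_2\delta_h\theta\ge c\varrho^{-\beta}\delta_h\theta$ at this point. By (3.9),
$$\partial_tv\le\Big(-c\varrho^{-\beta}+\gamma(D_1+\beta^{-1})\varrho^{-\beta}+\gamma D_1\Omega'\Big)v.$$
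For small $\gamma$ this yields $v_*'\le D_1\Omega'v_*$. Initially $v_*\le2M\Omega'^{\gamma/\beta}$, so letting $t\to t_1$ proves (3.11).

**Step 3: conclusion.** Let $g=\gamma/\beta\le1/2$ and $z=\lambda^\beta/\Omega$. By (3.11) and (3.3),
$$\lambda^\beta\|\theta_\lambda\|_\infty\lesssim\Omega\min\{B^{-g/2}z^{1-g},\,z^{-1}\}\qquad\text{on }[t_0-\tau,t_0].$$
Use the first bound for $z\le1$, and the geometric mean of the two for $z>1$. Then (3.10) gives $\|\nabla u(t_0)\|_\infty\lesssim\Omega B^{-g/4}$. Since $B\ge\Omega^\delta$, the proposition follows. $\square$

## 4. Proofs of the main results

### 4.1. Proof of Theorem 1.1

Let $\Omega=A^n$, with $n$ large, and suppose that $t_0<T^*$ is the first time at which $\|\nabla u\|_\infty=\Omega$. By the local theory, $t_0\ge c/A$. Put
$$E=A(1+t_0),\qquad M=\min\{\|\theta_0\|_\infty,\ CA(t_0/2)^{-1/\beta}\}.$$
Then $E\lesssim A^2t_0$, so (3.1) gives $3\tau\le t_0/2$ when $n$ is large. By (1.5) and (1.6), (H) holds. Moreover $ME\lesssim A^2$.

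If $t_0\le A^2$, then $M\log^2(1+t_0)\lesssim\varepsilon$ by (1.2). If $t_0>A^2$, then $M\lesssim\varepsilon^{1/2}(A/t_0)^{1/2}\le\varepsilon^{1/2}t_0^{-1/4}$. In both cases,
$$M\log^2(E\Omega)\lesssim n^2\varepsilon^{1/2}.$$
Proposition 3.1 with $a=b=0$ now gives
$$1\le C\big(n^2\varepsilon^{1/2}+A^{2-n\delta/2}\big).$$
Since $A\ge e$, this is false if we first fix $n$ large and then $\varepsilon$ small. Hence $\|\nabla u\|_\infty<A^n$ on $[0,T^*)$, and $T^*=\infty$. $\square$

### 4.2. Proof of Theorem 1.2(i) and Theorem 1.3

Let $A_0=1+\|u_0\|_2+\|\theta_0\|_2$ and $\sigma\le t_1<T^*$. By (1.5) and (1.6), on $[t_1/2,t_1]$ we may take
$$E=A_0(1+t_1),\qquad M=\min\{\|\theta_0\|_\infty,\ CA_0(t_1/2)^{-1/\beta}\}.$$
Both $ME$ and $E/t_1$ are bounded by some $D=D(\sigma,A_0)$. There is then $\Omega_1=\Omega_1(D)$ such that
$$\text{(H) and }\Omega\ge\Omega_1\quad\Longrightarrow\quad\|\nabla u(t_0)\|_\infty\le\Omega/4.\tag{4.1}$$
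For Theorem 1.3, this is Proposition 3.2. For Theorem 1.2, it follows from (3.2) and
$$M\log^2(E\Omega)\le2M\log^2\Omega+CD.$$
When $a+b=2$, we take $\varepsilon=1/(16C_0)$.

Suppose that $Y=\|\nabla u(t_1)\|_\infty\ge\Omega_1$. Let $\tau_j$ be the value of $\tau$ corresponding to $\Omega=2^jY$. After increasing $\Omega_1$, (3.1) gives
$$\sum_{j\ge1}3\tau_j\le CEY^{-\alpha/4}\le t_1/2.$$
If $\|\nabla u(t_j)\|_\infty\ge2^{j-1}Y$, then by (4.1) the bound $\|\nabla u\|_\infty\le2^jY$ must fail at some $t_{j+1}\in[t_j-3\tau_j,t_j]$. By induction, $\|\nabla u\|_\infty$ is unbounded on $[t_1/2,t_1]$. This contradicts smoothness. Hence $Y<\Omega_1$, which proves (1.4) and $T^*=\infty$. $\square$

### 4.3. Proof of Theorem 1.2(ii) and Corollary 1.4

We first note that if $\|\nabla u\|_\infty\le\Omega$ on $[t-\sigma,t]$, then
$$\|\nabla\theta(t)\|_\infty\le C(\Omega,\sigma)\|\theta(t-\sigma)\|_\infty.\tag{4.2}$$
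Indeed, for $\lambda\ge1$ and $0\le\gamma<1$, a bound $O_\lambda\theta\lesssim\lambda^{-\gamma}$ gives $\|\theta_\lambda\|_\infty\lesssim\lambda^{-\gamma-\beta}$ slightly later, by (3.5) and (2.9). This improves the bound on $O_\lambda\theta$ in turn. After finitely many steps the exponent exceeds $1$.

For Theorem 1.2(ii), solve (1.3) with data $\Psi_k(u_0,\theta_0)$, $k\to\infty$. By (1.4), (1.6) and (4.2), $\nabla u$ and $\nabla\theta$ are bounded on each interval $[\sigma,T]$, uniformly in $k$.

Let $y=\|u\|_{H^j}^2+\|\theta\|_{H^j}^2$. The usual energy estimate reads
$$y'+c\big(\|\Lambda^{\alpha/2}u\|_{H^j}^2+\|\Lambda^{\beta/2}\theta\|_{H^j}^2\big)\le C(1+\|\nabla u\|_\infty+\|\nabla\theta\|_\infty)\,y.$$
Interpolating with (1.5) gives $y'\le Cy-cy^{1+\eta}$ on $[\sigma,T]$, for some $\eta>0$. Thus all Sobolev norms are bounded on $[2\sigma,T]$, uniformly in $k$.

A subsequence converges locally uniformly on $\{t>0\}$, with all derivatives, to a smooth solution. The quadratic terms are bounded in $L^\infty(0,T;L^1)$, so the limit is a weak solution and attains the data weakly. By (1.5), it attains them strongly in $L^2$. This proves (ii).

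For the corollary, (4.2) and (1.6) give $\|\nabla\theta(t)\|_\infty\lesssim t^{-1/\beta}$ for $t\ge1$. Here and below the constants depend on the data. Let $y=\|\omega\|_\infty$. We have $\|\Psi_\lambda\omega\|_\infty\lesssim\lambda^2t$, so (2.8) for $L_1$, with $\lambda^2=cy/t$, gives
$$y'\le Ct^{-1/\beta}-c\,t^{-\alpha/2}y^{1+\alpha/2}.$$
Since $1/\beta\ge1+\alpha$, the function $C'/t$ is a supersolution on $[1,\infty)$ for large $C'$. Hence $y\le C'/t$. $\square$

## Appendix A. Commutator estimates

### A.1. Proof of Lemma 2.1

Let $H$ be the kernel of a block at frequency $\lambda$, or of $S_\lambda$. Then
$$|H(h)|+|h||\nabla H(h)|\lesssim m_\lambda(h).$$
The kernel has integral $0$ for a block and $1$ for $S_\lambda$. This gives the first bound in (2.3). Since $\nabla\cdot u=0$,
$$[H*,u\cdot\nabla]f(x)=\int\nabla H(x-y)\cdot\big(u(y)-u(x)\big)\big(f(y)-f(x)\big)\,dy,$$
which gives the second.

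For (2.4), let $S=S_{\lambda/32}$. We have
$$|\varphi-S\varphi|\lesssim O_\lambda\varphi,\qquad|\nabla S\varphi|\lesssim\lambda\,O_\lambda\varphi,\qquad|u-Su|\lesssim\Omega/\lambda.$$
By (2.3), the contribution of $\varphi-S\varphi$ to both integrals in (2.4) is acceptable.

The symbol of $T$ vanishes for $|\xi|\le\lambda/4$, while $S\varphi$ and $Su\cdot\nabla S\varphi$ have spectrum in $|\xi|\le\lambda/8$. Hence $\int S\varphi\,Tf=0$, and
$$\int S\varphi\,[T,u\cdot\nabla]f=\int(u\cdot\nabla S\varphi)\,Tf=\int\big((u-Su)\cdot\nabla S\varphi\big)\,Tf.$$
The last integrand is at most $C\Omega\,O_\lambda\varphi\,O_\lambda f$. This proves (2.4).

For (2.5), write
$$\mathrm{Id}-\Psi_K=(\mathrm{Id}-S_K)+\sum_{\lambda\le K}(\mathrm{Id}-\Psi_K)\Delta_\lambda.$$
Since $\hat\psi$ is smooth and even with $\hat\psi(0)=1$, each term of the sum is $(\lambda/K)^2$ times a block. Now apply (2.4). $\square$

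### A.2. Proof of Lemma 2.2

With $\rho=\sqrt\varphi$, we have $|\delta_h\varphi(x)|=|\delta_h\rho(x)|\big(\rho(x)+\rho(x+h)\big)$. The Cauchy–Schwarz inequality and $\|\rho\|_2=1$ give the second bound in (2.6). They also give
$$P_\lambda(f,\varphi)^2\lesssim\frac{V_\lambda}{p(\lambda)}\iiint m_\lambda(h)m_\lambda(z)\,|\delta_zf(x)|^2\big(\varphi(x)+\varphi(x+h)\big)\,dz\,dh\,dx.$$
The part of the integral containing $\varphi(x)$ equals $CU_\lambda(f)/q(\lambda)$. In the other part, put $y=x+h$ and use
$$|\delta_zf(y-h)|\le|\delta_{z-h}f(y)|+|\delta_{-h}f(y)|.$$
Since $m_\lambda*m_\lambda\lesssim m_\lambda$, this part is also at most $CU_\lambda(f)/q(\lambda)$. This proves (2.6). Summing over $\lambda$ with the Cauchy–Schwarz inequality gives (2.7). $\square$

## References

[CC] A. Córdoba and D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004).

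[CV] P. Constantin and V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012).

[CZV] M. Coti Zelati and V. Vicol, *On the global regularity for the supercritical SQG equation*, arXiv:1410.3186.

[HKR1] T. Hmidi, S. Keraani and F. Rousset, *Global well-posedness for a Boussinesq–Navier–Stokes system with critical dissipation*, J. Differential Equations 249 (2010), 2147–2174.

[HKR2] T. Hmidi, S. Keraani and F. Rousset, *Global well-posedness for Euler–Boussinesq system with critical dissipation*, Comm. Partial Differential Equations 36 (2011), 420–445.

[HS] F. Hadadifard and A. Stefanov, *On the global regularity of the 2D critical Boussinesq system with $\alpha>2/3$*, arXiv:1610.05125.

[JMWZ] Q. Jiu, C. Miao, J. Wu and Z. Zhang, *The two-dimensional incompressible Boussinesq equations with general critical dissipation*, SIAM J. Math. Anal. 46 (2014), 3426–3454.

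[KN] A. Kiselev and F. Nazarov, *A variation on a theme of Caffarelli and Vasseur*, J. Math. Sci. 166 (2010).

[LWXY] Q. Li, J. Wu, X. Xu and Z. Ye, *Global regularity of the two-dimensional fractional Boussinesq equations with critical dissipation*, arXiv:2611.08765.

[MB] A. Majda and A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[N] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).

[Q] *Global regularity for the 2D SQG equation with arbitrarily weak directional fractional dissipation*, preprint, arXiv:2612.48055.

[S] L. Silvestre, *Hölder estimates for advection fractional-diffusion equations*, arXiv:1009.5723.

[SW] A. Stefanov and J. Wu, *A global regularity result for the 2D Boussinesq equations with critical dissipation*, arXiv:1411.1362.

[SWXY1] A. Stefanov, J. Wu, X. Xu and Z. Ye, Math. Ann. 391 (2025), 5965–6012.

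[SWXY2] A. Stefanov, J. Wu, X. Xu and Z. Ye, *Global regularity of the 2D fractional Boussinesq equations with subcritical dissipation*, arXiv:2606.03680.

[WXXY] J. Wu, X. Xu, L. Xue and Z. Ye, *Regularity results for the 2D Boussinesq equations with critical or supercritical dissipation*, Commun. Math. Sci. 14 (2016).

[WZ] H. Wang and Z. Zhang, *A frequency localized maximum principle applied to the 2D quasi-geostrophic equation*, Comm. Math. Phys. 301 (2011).
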